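# Fixed Distributions of Branching Interfaces at the Percolation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously the froth model of a random Potts interface on diamond hierarchical lattices diluted at the percolation threshold. On every such lattice, a single critical point separates a linear regime from one that saturates the backbone, and the critical interface is fractal. On all but finitely many lattices, including the two-dimensional ones with large rescaling factor, we determine the whole renormalization flow. Every critical system converges to one zero temperature fixed distribution, whatever the temperature, the number $q>2$ of states and the bounded bond disorder. The linear regime also has a unique limit. The critical exponents exist and obey $1<d_f<\bar d$ and $\mu=(1-\omega_c)/(d_f-\omega_c)$. The finite exceptional set is not explicit and may contain the lattice on which the model was first simulated.

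## 1 Introduction

Quenched disorder often drives an interface to zero temperature under renormalization, so that fixed points give way to fixed distributions of energies. On hierarchical lattices these solve closed nonlinear equations, as Derrida and Griffiths found for the directed polymer [1]. Their existence, uniqueness and basins of attraction are usually inferred from numerical iteration.

A Potts interface can also branch and enclose bubbles of other phases. Kardar, Stella, Sartoni and Derrida described this by a froth model on the diamond lattice [2], and Cardy developed a field theory of branching interfaces [3]. Sartoni and Stella [4] added bonds that the interface cannot cross. At the percolation threshold their simulations showed three regimes. The first is linear, with the energy exponent $\omega\simeq0.48$ of the diluted polymer of Balents and Kardar [5]. The second is critical, with $\omega_c\simeq0.51$ and fractal dimension $d_f\simeq1.046$. In the third the interface saturates the backbone. They argued that zero temperature distributions control all three, which would make the exponents independent of $q$.

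To our knowledge this picture has not been proved on any lattice. Iglói and Turban [6] integrated the fixed point equations of a related bulk Potts model numerically. Rigorous results exist for the critical cluster of the diamond lattice [7], for stationary metrics with positive multiplicative weights [8], and for a nearly Gaussian spin glass fixed point at large lattice parameter [9]. None of them treats branching.

Here we prove the existence of the three regimes on all diamond lattices, and their universality on all but finitely many. The convergence is global: the initial law may be discrete and far from the fixed one.

Section 2 defines the model and states the results. Section 3 proves them, and Section 4 discusses what remains open.

## 2 Diluted froth model on diamond lattices

The lattice $(b,s)$, with $b,s\ge2$, is built by repeatedly replacing each bond with $b$ parallel branches of $s$ bonds. At level $n$ its length is $L=s^n$. Its dimension is $1+\log_sb$, which equals two when $b=s$.

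Bonds are independently accessible with probability $\varrho$. We take $\varrho$ at threshold, the nontrivial fixed point of $\varrho\mapsto1-(1-\varrho^s)^b$, and condition on the two ends being connected. Put $\kappa=\varrho^s$. The number $N$ of accessible branches of a connected cell is binomial $(b,\kappa)$, conditioned to be positive. The backbone is therefore a Galton–Watson tree of cells with $sN$ offspring. Its mean mass is $D^n=L^{\bar d}$, where $D=s\langle N\rangle$.

Accessible bonds carry bounded i.i.d. energies $E_0$. The interface may use any nonempty set $S$ of accessible branches, so its free energy obeys

$$E_{n+1}=h_T(A_1,\dots,A_N),\qquad A_i=\sum_{j=1}^sE_n^{(ij)},\tag{2.1}$$

$$h_T=-T\ln\sum_{S\neq\emptyset}c_{|S|}\,e^{-\sum_{i\in S}A_i/T},\qquad h_0=\min_{S\neq\emptyset}\sum_{i\in S}A_i .\tag{2.2}$$

Here $c_1=1$. The other weights $c_k$ count colourings of the bubbles, and we only need them to be positive. The model of [4] has $b=s=2$ and $c_2=q-2$.

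At $T=0$ the interface takes the lowest branch and every other negative one. Ties are broken uniformly at random in each cell. The function $h_T$ is concave and nondecreasing, does not increase when a branch is added, and satisfies $|h_T-h_0|\le C_T$ for a constant $C_T$.

Let $m_n$ and $\sigma_n$ be the mean and standard deviation of $E_n$. Let $M_n$ be the number of bonds used, averaged thermally or over ties. We exclude nonrandom $E_0$ at $T=0$, so that $\sigma_1>0$. Positive constants $c,C$ never depend on $n$.

Since $1-\kappa\le s(1-\varrho)=s(1-\kappa)^b$, we have

$$(1-\kappa)^{b-1}\ge1/s,\qquad (b-1)\kappa\le\ln s .\tag{2.3}$$

Moreover $N-1$ is stochastically dominated by a binomial $(b-1,\kappa)$ variable. Hence $\langle N\rangle\le1+\ln s$ and $\langle N(N-1)\rangle=(b-1)\kappa\langle N\rangle\le\langle N\rangle\ln s$. For $p_1=\mathbb P(N=1)=\langle N\rangle(1-\kappa)^{b-1}$, conditioning on $N$ gives

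$$\sigma_{n+1}^2\ge sp_1\sigma_n^2,\qquad sp_1\ge\langle N\rangle>1 .\tag{2.4}$$

Thus fluctuations always diverge, and there is no finite temperature fixed distribution.

Always $m_{n+1}\le sm_n$. We call the system *saturated* if some $m_n$ is negative. Otherwise the line tension $\tau=\lim m_n/L\ge0$ exists. We call the system *linear* if $\tau>0$ and *critical* if $\tau=0$.

A *monotone family* is a continuous, stochastically strictly increasing family of bond laws, supported in a common bounded interval and containing saturated and linear members. An example is the $T=0$ family of [4], with $E_0=1$ with probability $u$ and $E_0=-1$ otherwise.

**Theorem 1.** *On every lattice $(b,s)$ and at every $T\ge0$:*

*(a) A monotone family has exactly one critical member. Those below it are saturated and those above it are linear.*

*(b) In the linear regime $\langle M_n\rangle\asymp L$.*

*(c) In the saturated regime $E_n/L^{\bar d}\to-cW$ in law and with two moments, where $W$ is the limit of the normalized backbone mass. Moreover $\sigma_n\asymp\langle M_n\rangle\asymp L^{\bar d}$.*

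*(d) At criticality $\langle M_n\rangle\ge cL^{1+c}$.*

Our main result is the following.

**Theorem 2.** *For all but finitely many $(b,s)$ there are random variables $X_{\rm lin},E_*$ and numbers $\omega,\omega_c,d_f$, depending only on $(b,s)$, with the following properties. They hold for all $T\ge0$, all weights $c_k$ and all bounded bond laws.*

*(a) In the linear regime $(E_n-m_n)/\sigma_n\to X_{\rm lin}$ in law, and $\sigma_n\sim CL^\omega$.*

*(b) At criticality $E_n/\sigma_n\to E_*$ in law, and $\sigma_n\sim CL^{\omega_c}$. The $T=0$ recursion maps the law of $E_*$ to that of $s^{\omega_c}E_*$.*

*(c) At criticality $\langle M_n\rangle=L^{d_f+o(1)}$, with $1<d_f<\bar d$.*

*(d) In a monotone family, let the mean bond energy exceed its critical value by $\Delta$. As $\Delta\downarrow0$,*

$$\tau=\Delta^{\mu+o(1)},\qquad\mu=\frac{1-\omega_c}{d_f-\omega_c}<1 .\tag{2.5}$$

Relation (2.5) has the form expected from scaling at a zero temperature fixed point [10,6].

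## 3 Exact results on RG flows

### 3.1 The three regimes

Suppose $m_n\ge0$, and put $\tilde A_i=A_i-sm_n$. With $x^\pm$ denoting positive and negative parts,

$$-\sum_i\tilde A_i^-\le h_0-sm_n\le\tilde A_1 .\tag{3.1}$$

Since $\langle\tilde A^-\rangle\le\frac12\sqrt s\,\sigma_n$, the middle term has mean square at most

$$s\sigma_n^2\big\langle N+\tfrac14N(N-1)\big\rangle\le\gamma^2\sigma_n^2,\qquad\gamma^2=s(1+\ln s)(1+\tfrac14\ln s).$$

One has $\gamma<s$ for all $s\ge2$. In the closest case, $s=2$, the product of the two brackets is below $1.99$.

Set $\zeta_n=\sigma_n+C_T/(\gamma-1)$ and $C_1=\gamma/(s-\gamma)$. Then $\zeta_{n+1}\le\gamma\zeta_n$ and $m_{n+1}\ge sm_n-\gamma\zeta_n$, so

$$m_{n+1}-C_1\zeta_{n+1}\ge s\,(m_n-C_1\zeta_n).\tag{3.2}$$

The system is therefore linear exactly when $m_n>C_1\zeta_n$ for some $n$, and then $\tau\ge(m_n-C_1\zeta_n)/s^n$. In particular, linearity and saturation are both open conditions.

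We also need a standard path counting estimate [11]. Give the bonds i.i.d. weights $\xi\ge0$ with $\mathbb P(\xi\ge\epsilon)\ge\epsilon$, and let $\Xi_n$ be the least weight of an accessible path. Then

$$\langle\Xi_n\rangle\ge c(\epsilon)s^n\quad\text{for }n\ge n(\epsilon).\tag{3.3}$$

To see this, call a cell cheap if an accessible path with all $\xi<\epsilon$ crosses it. Such bonds are subcritical. So for some $j$, before conditioning on connection, level-$j$ cells are independently cheap with probability $\delta\le1/(16b^2)$. There are at most $b^l$ routes through $l=s^{n-j}$ such cells. The probability that some route is at least half cheap is at most $(2b\sqrt\delta)^l\le2^{-l}$. Otherwise $\Xi_n\ge\epsilon l/2$, which gives (3.3).

*Proof of Theorem 1(a).* By openness and monotonicity, a critical member exists. A larger member is obtained by adding weights $\xi\ge0$ that are not almost surely zero. Every interface contains a path, so $E_n$ increases by at least $\Xi_n$. By (3.3) the larger member is linear. Hence the critical member is unique.

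*Proof of (b).* If all bond energies are shifted by $\theta$, concavity gives

$$m_n(\theta)\le m_n+\theta\langle M_n\rangle .\tag{3.4}$$

For small $\theta<0$ the left side is still positive. Hence $L\le\langle M_n\rangle\le m_n/|\theta|\le CL$.

*Proof of (c).* The free energy is at most the energy of one path, so $E_n\le Cs^n$. Therefore

$$\Big|E_{n+1}-\sum_iA_i\Big|\le\sum_iA_i^++C_T\le Cs^n .$$

Iterating, $E_n$ is the sum of the energies of the level-$j$ backbone cells, up to a remainder of $L^2$ norm at most $CD^n(s/D)^j$. By the law of large numbers, that sum divided by $D^n$ tends to $m_jD^{-j}W$. Letting $j\to\infty$ gives $E_n/D^n\to W\lim_jm_jD^{-j}$.

The last limit is negative, because $m_n\to-\infty$ and $m_{n+1}\le Dm_n+C_T$. The variable $W$ is nonconstant because $N$ is. Finally, (3.4) with large $\theta$ gives $-m_n/\theta\le\langle M_n\rangle\le D^n$.

*Proof of (d).* Let $R_n=\|E_n-m_n\|_r$ for an integer $r\ge3$. Use (3.1), expand the $r$-th power, and bound mixed moments by log-convexity. This gives

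$$R_{n+1}\le(bs)^{1/r}R_n+CR_n^{1-1/r}\sigma_n^{1/r}+C .$$

Choose $r$ with $(bs)^{1/r}<\sqrt{sp_1}$. By (2.4), $R_n/\sigma_n$ is bounded. Hence $\mathbb P(E_n\ge\epsilon\sigma_n)\ge\epsilon$ for some $\epsilon>0$.

Suppose that $\mathbb P(E_n<0)\to0$ along a subsequence. At criticality $m_n\le C_1\zeta_n$, so $\langle E_n^-\rangle=o(\sigma_n)$. Apply (3.3) to the level-$n$ cells, with $\xi=E_n^+/\sigma_n$. For fixed large $l$ it gives $m_{n+l}\ge cs^l\sigma_n-o(\sigma_n)$. This contradicts $m_{n+l}\le C_1\gamma^l\zeta_n$. Thus $\mathbb P(E_n<0)\ge c$ for large $n$.

For a level-$j$ cell $v$, let $w_v$ be the probability that the level-$n$ interface uses it. This is a supergradient of $E_n$ with respect to the energy of $v$, so it is nonincreasing in that energy. Define the nonincreasing function

$$g_{j,n}(x)=\Big\langle\sum_vw_v\big|_{E_v=x}\Big\rangle,\qquad\text{and put}\quad a_{j,n}=\langle g_{j,n}(E_j)\rangle .$$

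Then $a_{0,n}=\langle M_n\rangle$. If $M_{i,j}$ counts the level-$i$ cells used by the interface of a level-$j$ cell, then

$$a_{i,n}=\langle g_{j,n}(E_j)\,M_{i,j}\rangle,\qquad i\le j\le n .\tag{3.5}$$

Always $M_{j,j+1}\ge s$. On the event $\{N\ge2,\ A_1<0,\ A_2<0\}$ we have $M_{j,j+1}\ge s+c$, and this event has probability at least $c$ for large $j$. Both its indicator and $g_{j+1,n}(E_{j+1})$ increase with $N$ and decrease with the $A_i$. By Harris' inequality they are positively correlated. So $a_{j,n}\ge(s+c)a_{j+1,n}$ for large $j$, which proves (d). ∎

### 3.2 A domain that all unsaturated flows enter

Fix a large absolute constant $\ell_0$, and let $K$ be the least integer with $\ell=s^K\ge\ell_0$. From now on one RG step consists of $K$ levels, called a block, and indices $i,j,k$ count steps.

A block is *regular* if its backbone consists of $N$ parallel chains of $\ell$ bonds. If $K=1$, every block is regular. If $K>1$, let $J$ be the number of backbone bonds of a block, and take $b$ so large that

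$$\langle J^{20};\ \text{irregular}\rangle\le1/\ell,\qquad\mathbb P(\text{the block is a single chain})\ge\tfrac12 .\tag{3.6}$$

This is possible: for fixed $s$ and $b\to\infty$, (2.3) gives $\varrho\to0$, and then $b\kappa\le-\ln(1-\varrho)\to0$. Only finitely many lattices are excluded.

We write $C_0$ for absolute constants, $B$ for any bound of the form $C_0(\ln\ell)^{C_0}$, and $\eta$ for $B/\sqrt\ell$. These may change from line to line, and $\ell_0$ is chosen last. Note that $\|N\|_{20}\le B$.

Write the incoming energy as $m+\sigma X$, with $X$ standardized, and put $t=\sqrt\ell\,m/\sigma\ge0$. Let $Z$ be the sum of $\ell$ copies of $X$, divided by $\sqrt\ell$. At $T=0$ the outgoing energy is $\sqrt\ell\,\sigma(t+\chi)$. In a regular block,

$$t+\chi=h_0(t+Z_1,\dots,t+Z_N),\qquad|\chi|\le\sum_i|Z_i| .$$

In an irregular block, $|\chi|\le\sum_{i\le J}|X_i|/\sqrt\ell$. If $v$ is the standard deviation of $\chi$, the RG map is

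$$X'=\frac{\chi-\langle\chi\rangle}{v},\qquad t'=\frac{\sqrt\ell\,(t+\langle\chi\rangle)}{v},\qquad\sigma'=\sqrt\ell\,v\,\sigma .\tag{3.7}$$

We allow $t=\infty$, where $\chi$ is the minimum over single paths. A positive temperature changes $\chi$ by at most $C/\sigma$, which decays exponentially along the flow.

We use three classical inequalities [12]. Those of Rosenthal and of Berry–Esseen (in nonuniform form) are

$$\|Z\|_{20}\le C_0\big(1+\ell^{-9/20}\|X\|_{20}\big),\qquad|\mathbb P(Z\le z)-\Phi(z)|\le\frac{C_0\langle|X|^3\rangle}{\sqrt\ell\,(1+|z|)^3},$$

where $\Phi$ is the normal distribution function. For the third, put $Q(A,y)=\sup_x\mathbb P(x\le A\le x+y)$. By the Kolmogorov–Rogozin inequality, if $Q(A,y)\le1-\delta$, a sum of $s$ copies of $A$ has $Q(\cdot,y')\le C_0y'/(y\sqrt{s\delta})$ for $y'\ge y$.

Call $X$ *$\beta$-smooth* if it has the law of $V+\xi U$. Here $\xi\in\{0,1\}$, $\mathbb P(\xi=1)=\beta$, and $U$ is uniform on $[-\beta/2,\beta/2]$ and independent of $(V,\xi)$. This property passes to weak limits.

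Let $f$ be the density of a sum of $i\ge4$ copies of $U$, and let $w^2=i\beta^2/12$ be its variance. It is symmetric and log-concave, so $\int|f'|=2f(0)\le C_0/w$ and $\int x^2|f'|\le2w$. Splitting the sum into two nearly equal parts, and differentiating each factor once, gives the second of the bounds

$$\int(w^2+x^2)|f'|\le C_0w,\qquad\int(w^2+x^2)|f''|\le C_0 .\tag{3.8}$$

**Lemma 1.** *If $\|X\|_{20}\le\ell^{0.42}$ and $0\le t\le\infty$, then $\|\chi\|_{20}\le B$ and $v\ge1/B$. Consequently $\|X'\|_{20}\le B_1$ for a fixed bound $B_1$ of type $B$, also at $T>0$ when $\sigma$ is large.*

*Call $X$ good if $\|X\|_{20}\le B_1$. There is a fixed $\beta=1/B$ such that the $T=0$ map preserves the class of good $\beta$-smooth laws.*

*Proof.* Rosenthal's inequality and (3.6) bound $\chi$. By interpolation $\langle|X|^3\rangle\le\|X\|_{20}^{10/9}$, so the distribution function of $Z$ is within $C_0\ell^{-1/30}$ of $\Phi$.

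Put $N_0=2+2\ln s$, and define $z_0$ by $\Phi(z_0)=1/(4N_0)$. Consider the event that the block is regular, $N\le N_0$, and $Z_2,\dots,Z_N>z_0$. It is independent of $Z_1$ and has probability at least $1/6$. On this event, whenever $Z_1\le z_0$,

$$\chi=Z_1-\sum_{i\ge2}(t+Z_i)^- .\tag{3.9}$$

The normal density is at least $1/B$ on $[z_0-3,z_0]$. So $Z_1$ lies in each of $[z_0-3,z_0-2]$ and $[z_0-1,z_0]$ with probability at least $1/B$. This gives $v\ge1/B$.

Now let $X$ be good and $\beta$-smooth. Except with probability $e^{-\beta\ell/8}$, at least $\beta\ell/2$ summands of $Z$ contain a uniform term. By (3.8), this part of the law of $Z$ has a density with Lipschitz constant $C_0\beta^{-3}$. Its primitive is within $\eta$ of $\Phi$, so the density is within $B\ell^{-1/4}$ of the normal one. It thus exceeds half the normal density on $[z_0-1,z_0]$.

By (3.9), $X'$ contains, with probability at least $1/B$, an independent uniform term of length $1/v\ge1/B$. These last two bounds do not involve $\beta$, so $\beta$ can be chosen below them. ∎

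We call such laws simply *smooth*.

**Lemma 2.** *Every unsaturated flow is good from some step on.*

*Proof.* We first show that $\sigma_k\ge c\,\ell^{k/10}$ for $k\ge1$. For $K>1$ this follows from (3.6), which gives $\sigma'^2\ge\ell\sigma^2/2$.

Let $K=1$. Suppose that the branch energy has $Q(A,y)<1/2$ for some $y>4C_T$. Its quartiles then differ by more than $y$. Given $N$, all branches lie at or above the upper quartile with probability at least $4^{-N}$, and likewise at or below the lower one. The values of $h_T$ in these two cases differ by more than $y/2$. By (2.3),

$$1-Q(E',y/2)\ge\langle4^{-N}\rangle\ge\tfrac14(1-\tfrac34\kappa)^{b-1}\ge\tfrac14s^{-3/4}.$$

The Kolmogorov–Rogozin inequality now gives $Q(A',s^{1/10}y)\le C_0s^{1/10-1/8}<1/2$. So the hypothesis reproduces itself with $y$ multiplied by $s^{1/10}$.

To start this induction, note that $sp_1\ge3/2$. Indeed, either $\langle N\rangle\ge3/2$ and (2.4) applies, or $p_1\ge2-\langle N\rangle>1/2$. Starting from one branch, follow only the cells with $N=1$. They form a branching process with binomial $(s,p_1)$ offspring. Its extinction probability is below $1/2$, since $(1-p_1/2)^s\le e^{-3/4}<1/2$.

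On survival, the branch energy contains a diverging number of conditionally independent copies of a fixed nondegenerate variable. Hence $Q(A_k,y)<1/2$ eventually, for each fixed $y$. The growth bound follows.

Now put $R_k=\sigma_k\|X_k\|_{20}$. Rosenthal's inequality and (3.6) give

$$R_{k+1}\le B\big(\sqrt\ell\,\sigma_k+\ell^{1/20}R_k\big)+C .$$

If $R_k>\ell^{0.42}\sigma_k$ for all large $k$, then $R_{k+1}\le\ell^{0.09}R_k+C$. This contradicts $R_k\ge\sigma_k\ge c\,\ell^{k/10}$. So Lemma 1 applies at arbitrarily late steps, and from then on the flow stays good. ∎

### 3.3 Contraction and fixed distributions

We compare laws through their distribution functions, using

$$d(X,\tilde X)=\int(1+x^2)|F_X-F_{\tilde X}|\,dx=\sup_{|\varphi'|\le1+x^2}\big|\langle\varphi(X)\rangle-\langle\varphi(\tilde X)\rangle\big| .$$

Under any coupling, $d(X,\tilde X)\le\langle|X-\tilde X|(1+X^2+\tilde X^2)\rangle$.

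The next lemma adapts the convolution method of Bergström and Zolotarev [13]. Only one of the two laws has to be smooth, which lets us treat discrete disorder.

**Lemma 3.** *Let $X,\tilde X$ be good, let $\tilde X$ be smooth, and put $d=d(X,\tilde X)$. Then $d(Z,\tilde Z)\le\eta d$. At $T=0$,*

$$|\langle\chi\rangle-\langle\tilde\chi\rangle|+|v-\tilde v|+d(X',\tilde X')\le B|t-\tilde t|+\eta d .\tag{3.10}$$

*For $t=\tilde t=\infty$ the term $B|t-\tilde t|$ is absent.*

*Proof.* Let $\nu,\tilde\nu$ be the two laws, and put $\delta=F_X-F_{\tilde X}$. Telescoping gives

$$d(Z,\tilde Z)\le\frac1{\sqrt\ell}\sum_{j=0}^{\ell-1}\int\Big(1+\frac{x^2}\ell\Big)\big|\delta*\tilde\nu^{*j}*\nu^{*(\ell-1-j)}\big|\,dx .$$

In the $j$-th term, condition on the number $i$ of uniform summands, which is binomial $(j,\beta)$. For $i\ge4$, let $f$ and $w$ be as in (3.8).

The means and variances agree, so $\int\delta=\int y\,\delta(y)\,dy=0$. Hence

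$$\delta*f(x)=\int\delta(y)\,r_y(x)\,dy,\qquad r_y(x)=f(x-y)-f(x)+yf'(x).$$

We have $\int(w^2+x^2)|r_y(x)|\,dx\le C_0y^2$. For $|y|\le w$ this follows from Taylor's formula and (3.8). For $|y|>w$, bound the three terms of $r_y$ separately. Since $w^2\le\ell$,

$$\int(1+x^2/\ell)\,|\delta*f|\le C_0d/w^2\le Bd/(1+i).$$

The final bound is trivial for $i<4$.

Convolution with the sum $V$ of all remaining terms costs a factor $2(1+V^2/\ell)$. Now $\|V\|_4\le B\sqrt\ell$ and $\|(1+i)^{-1}\|_2\le2/(\beta(1+j))$. By Cauchy–Schwarz, the $j$-th integral is at most $Bd/(1+j)$. Summing gives $d(Z,\tilde Z)\le\eta d$.

Next, replace the $Z_i$ by $\tilde Z_i$ one at a time. If $|\varphi'|\le1+x^2$, the derivative of $\varphi(\chi)$ in $Z_i$ has modulus at most

$$2(1+Z_i^2)\Big(1+\Big(\sum_{j\ne i}|Z_j|\Big)^2\Big).$$

Regular blocks therefore contribute at most $B\,d(Z,\tilde Z)$ to $d(\chi,\tilde\chi)$. Irregular blocks contribute at most $\eta d$, by the same argument and (3.6).

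Changing $t$ costs $B|t-\tilde t|$, because $0\le\partial_t\chi\le J/\ell$. Finally, means and variances are Lipschitz in $d$. Since $v,\tilde v\ge1/B$, standardization costs only a factor $B$. ∎

*Proof of Theorem 2(b).* There is $t_0=B$ such that a good state with $t\ge t_0$ and large $\sigma$ has $t'\ge2t$. Such a flow is linear by (3.2). Critical flows therefore eventually stay good, with $0\le t\le t_0$.

Compare two good states, one of them smooth, whose values of $t$ and $t'$ lie in $[0,t_0]$. At fixed $X$, the function $t+\langle\chi\rangle$ has slope at least one. By (3.7) and (3.10),

$$|t-\tilde t|\le\frac{|t'v-\tilde t'\tilde v|}{\sqrt\ell}+\eta d\le\eta\big(|t'-\tilde t'|+|t-\tilde t|+d\big).$$

Absorb the middle term on the left, and use (3.10) again. Along two such flows, $x_k=|t_k-\tilde t_k|$ and $y_k=d(X_k,\tilde X_k)$ then satisfy

$$x_k+y_{k+1}\le\tfrac1{10}(x_{k+1}+y_k)+C\theta^k\tag{3.11}$$

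for some $\theta\in[\frac12,1)$. The last term accounts for temperature.

Both sequences are bounded. Multiply (3.11) by $\theta^{|k-j|}$ and sum over $k$. Consecutive weights differ by at most a factor two, so the terms in $x$ and $y$ on the right can be absorbed, apart from one initial term. This leaves

$$x_j+y_j\le C(1+j)\theta^j .\tag{3.12}$$

By Theorem 1(a), some translate of the uniform law is critical at $T=0$. Its flow is good and smooth by Lemma 1. Apply (3.12) to this flow and the same flow one step later. It is a Cauchy sequence, and its limit $(t_*,X_*)$ is a good smooth fixed point. Put $E_*=X_*+t_*/\sqrt\ell$.

Comparing any critical flow with this fixed point gives exponentially fast convergence along multiples of $K$ levels. Starting from the laws of $E_1,\dots,E_{K-1}$ covers the other levels. Passing to the limit in (2.1) shows that $E_*$ is fixed by a single level, up to a factor $s^{\omega_c}$. The ratios of successive $\sigma$'s converge exponentially fast by (3.10), so $\sigma_n\sim CL^{\omega_c}$.

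*Proof of Theorem 2(a).* At $t=\infty$, (3.10) is a strict contraction. Starting from the uniform law, we obtain a good smooth fixed point $X_{\rm lin}$.

In the linear regime $t_k$ grows exponentially, since $\zeta_{n+1}\le\gamma\zeta_n$. The values of $\chi$ at $t$ and at $\infty$ agree unless $\sum_{i\le J}|X_i|\ge t/\sqrt\ell$. The fourth moment bound makes their distance $d$ at most $C/t$. Hence

$$d(X_{k+1},X_{\rm lin})\le\eta\,d(X_k,X_{\rm lin})+C/t_k+C/\sigma_k ,$$

and we conclude as before. ∎

### 3.4 Mass and line tension

Return to $g_{j,k}$ and $a_{j,k}$, now indexed by steps, and write the argument of $g$ in standardized units. Consider an unsaturated flow that is good, with $\sigma$ large, from step $k_0$ on.

**Lemma 4.** *For $k_0\le i\le j\le k$:*

*(i) $|g_{j,k}(x)/a_{j,k}-1|\le\eta(1+|x|)$.*

*(ii) $a_{i,k}=(1+O(\eta))\,a_{i,j}\,a_{j,k}$.*

*(iii) For each $R$ there is $c>0$ with $g_{j,k}(R)\ge c\,a_{j,k}$.*

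*Proof.* (i) Use downward induction from $g_{k,k}=1$, and put $a=a_{j+1,k}$. Let $\hat Z$ be $Z$ with one summand removed. Regular blocks contribute $\ell\langle\tilde g(\hat Z+x/\sqrt\ell)\rangle$ to $g_{j,k}(x)$, where

$$\tilde g(z)=\big\langle N\,w_1\,g_{j+1,k}(X');\ \text{regular}\big\rangle\big|_{Z_1=z}$$

and $w_1$ is the probability of using the first branch. The function $\tilde g$ is nonincreasing. By induction, $0\le\tilde g(z)\le Ba(1+|z|)$.

For $|x|,|y|\le\sqrt\ell$, the nonuniform Berry–Esseen inequality gives

$$\big|\langle\tilde g(\hat Z+x/\sqrt\ell)-\tilde g(\hat Z+y/\sqrt\ell)\rangle\big|\le\eta(1+|x|+|y|)\int\frac{|d\tilde g(z)|}{(1+|z|)^3}\le\eta a(1+|x|+|y|).$$

For larger $|x|$ or $|y|$, the final bound follows from the growth bound on $\tilde g$. Irregular blocks contribute at most $\eta a(1+|x|)$ to $g_{j,k}(x)$. Average $y$ over the law of $X$, and use $a_{j,k}\ge\ell a$.

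(ii) Define a measure by $\nu_{i,j}(dx)=\langle M_{i,j};\,X_j\in dx\rangle$. Its mass is $a_{i,j}$, and $a_{i,k}=\int g_{j,k}\,d\nu_{i,j}$ by (3.5). Let $\rho_j$ be the mean of $1+|x|$ under the normalized measure, so that $\rho_i\le2$.

The bounds on $\chi$ give

$$\int(1+|x|)\,d\nu_{i,j+1}\le B\ell\,a_{i,j}\big(1+\rho_j/\sqrt\ell\big),$$

while (i) gives $a_{i,j+1}\ge\ell\,a_{i,j}(1-\eta\rho_j)$. By induction $\rho_j\le B$ for all $j$. Integrating (i) against $\nu_{i,j}$ proves (ii).

(iii) With probability at least $c$, the block is a single chain and $|\hat Z|\le2$. An input $x\ge0$ then gives $X'\le B+x/2$. So $g_{j,k}(x)\ge c\,g_{j+1,k}(B+x/2)$. After boundedly many steps we reach either step $k$ or an argument at which (i) gives a lower bound. Since $a_{j,k}\le Ca_{j+1,k}$, (iii) follows. ∎

Energies at step $k_0$ are bounded, and a cell at that step is a single chain with positive probability. So (i) and (iii) give

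$$g_{0,k}(x)\asymp a_{k_0,k}\tag{3.13}$$

uniformly for bond energies $x$ in a bounded interval.

*Proof of Theorem 2(c).* First, $E_*$ has no atoms. Let $\epsilon\le1-\beta$ be their total mass. A regular block can produce an atom only if some chain draws all its summands from the atomic part. Hence $\epsilon\le\langle N\rangle\epsilon^\ell+\epsilon/\ell\le\epsilon/2$, and $\epsilon=0$.

Ground states at the fixed point are therefore almost surely unique. Let $a_l^*$ be the value of $a_{0,l}$ there. For fixed $l$, it follows that $a_{j,j+l}\to a_l^*$ whenever the rescaled energy converges in law to $E_*$ and the scale diverges.

By (ii), $\ln a_l^*$ is additive in $l$ up to $O(\eta)$. Thus there is $\Lambda=\ell^{d_f}$ with

$$a_l^*=(1+O(\eta))\Lambda^l .\tag{3.14}$$

Cut a critical flow into segments of $l$ steps, use (ii), and let $l\to\infty$. This gives $a_{k_0,k}=\Lambda^{k+o(k)}$. By (3.13), $\langle M_n\rangle=L^{d_f+o(1)}$, and Theorem 1(d) shows that $d_f>1$.

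For the upper bound, $g_{j,j+1}\le\langle J\rangle=D^K$ everywhere. At the fixed point, $g_{j,j+1}(x)\le D^K-c$ for $x\ge-\sqrt\ell$. Indeed, the marked bond is unused when the block is regular, $N=2$, $\hat Z>2$ and $Z_2<0$. The half-line $x\ge-\sqrt\ell$ carries at least half of $\nu_{i,j}$, since $\rho_j\le B$. So $\Lambda\le D^K-c/2$, that is, $d_f<\bar d$.

*Proof of Theorem 2(d).* Let $F_0$ be the critical bond distribution function and $F_1\le F_0$ the one whose mean is higher by $\Delta$. Interpolate by $F_\lambda=(1-\lambda)F_0+\lambda F_1$. For small $\Delta$, all these flows are good from a common step $k_0$ on. Differentiating in $\lambda$ and using (3.13),

$$\Delta_k:=m_k(1)-m_k(0)=\int_0^1\!d\lambda\int g^{(\lambda)}_{0,k}\,(F_0-F_1)\,dx\asymp\Delta\int_0^1a^{(\lambda)}_{k_0,k}\,d\lambda .\tag{3.15}$$

Under the monotone coupling, $\Delta_k$ bounds the $L^1$ distance between the critical energy and that of every intermediate flow.

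Fix $l$, and write $\sigma_j$ for the critical width. There is $\epsilon>0$ such that $a^{(\lambda)}_{j,j+l}$ is within a factor two of $a_l^*$ whenever $j$ is large and $\Delta_j\le\epsilon\sigma_j$. Let $k$ be the first step after $k_0$ with $\Delta_k>\epsilon\sigma_k$. It is finite, and it diverges as $\Delta\to0$.

Since $\Delta_k\le D^K\Delta_{k-1}$, we have $\Delta_k\asymp\ell^{\omega_ck}$. Then (ii), (3.14) and (3.15) give

$$\Delta\asymp\ell^{-(d_f-\omega_c+O(1/l))k}.\tag{3.16}$$

It remains to show that $\tau\asymp\ell^{-(1-\omega_c)k}$. The upper bound follows from $\tau\le m_k(1)/\ell^k$.

For the lower bound, (ii) and (3.15) give $m_{k+i}(1)\ge\Delta_{k+i}\ge c\,\ell^i\Delta_k$. A good law has $\sigma\le B\langle|E-m|\rangle$, so $\sigma_k(1)\le C\Delta_k$. By (3.7), $\sigma_{k+i}(1)\le C(B\sqrt\ell)^i\Delta_k$. After a number $i$ of steps independent of $\Delta$, the mean therefore exceeds $2C_1\zeta$. Now (3.2) gives $\tau\ge c\Delta_k/\ell^k$.

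Eliminate $k$ with (3.16), and let $l\to\infty$. This proves (2.5). Finally $\mu<1$, because $\omega_c<1<d_f$. ∎

### 3.5 Values of the exponents

Let $G_i$ be independent standard normal variables.

First take $s\ge\ell_0$ and any $b$. Let $t_G$ be the root of $\langle h_0(t+G_1,\dots,t+G_N)\rangle=0$. Lemma 3, with $\tilde X$ normal, gives $d(Z,G_1)\le\eta$ at both fixed points. Hence $|t_*-t_G|\le\eta$ by (3.7). Together with (3.14) this yields

$$\omega=\tfrac12+\tfrac12\log_s{\rm Var}\min_{i\le N}G_i+O(\eta),$$

$$\omega_c=\tfrac12+\tfrac12\log_s{\rm Var}\,h_0(t_G+G_1,\dots,t_G+G_N)+O(\eta),$$

$$d_f=1+\log_s\big\langle\max\big(1,\#\{i\le N:G_i<-t_G\}\big)\big\rangle+O(\eta).$$

Here $\eta=C_0(\ln s)^{C_0}/\sqrt s$, uniformly in $b$.

Next take $s=2$ and $b\to\infty$. Then $\varrho\sim1/b$, $\alpha=\mathbb P(N=2)\sim1/(2b)$, and $\langle N^2;N\ge3\rangle=O(b^{-2})$.

The fixed laws have uniformly bounded moments. Any limit of their standardized versions is invariant under $X\mapsto(X_1+X_2)/\sqrt2$, and is therefore normal. The fixed point equation for the mean gives $\langle E_*\rangle=O(\alpha)$. The equation for the second moment then reads

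$$2^{2\omega_c}=2\big[1+\alpha\big(\langle h_0(G_1,G_2)^2\rangle-1\big)+o(\alpha)\big].$$

The same equation holds for $\omega$, with $\min$ in place of $h_0$. Now $\langle\min(G_1,G_2)^2\rangle=1$, while

$$\langle h_0^2\rangle=\langle\min(G_1^+,G_2^+)^2\rangle+\langle(G_1^-+G_2^-)^2\rangle=\frac54+\frac1{2\pi}.$$

Hence

$$\omega=\frac12+o(1/b),\qquad\omega_c=\frac12+\frac{\pi+2}{16\pi b\ln2}+o(1/b).$$

For large $b$ the critical energy exponent thus exceeds both $\omega$ and $1/2$, as the estimates of [4] suggest for $b=2$.

## 4 Conclusions

On every diamond lattice, including that of Sartoni and Stella, threshold dilution rules out finite temperature fixed distributions. The transition occurs at a single point, the critical interface is fractal, and the saturated energy has the limit law of the backbone mass.

Outside a finite set of lattices, one fixed distribution attracts the entire critical surface and another attracts the linear regime. This proves that the exponents are independent of $q>2$, of temperature and of the bounded bond disorder. It also shows that $\mu$ is determined by $d_f$ and $\omega_c$ together. With the estimates of [4], relation (2.5) gives $\mu\simeq0.91$, compatible with their measured $0.94\pm0.04$.

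We have not proved Theorem 2 for $b=s=2$. There a cell has two accessible branches with probability $\sqrt5-2$, and our estimates are too crude to give contraction. That case, and convergence to a critical fixed distribution below threshold dilution, are not settled here.
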